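\documentclass[12pt]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{examp}[propo]{Example}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Rc}{\mathcal{R}}

\title[Supersolvable simplicial arrangements and polytopes]
{Supersolvable simplicial arrangements and reflections of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuntz and M\"ucksch classified the irreducible supersolvable simplicial arrangements of all ranks. We give a short and elementary proof of their theorem. The hyperplanes which avoid a modular line form a point configuration in the dual space. We show that simpliciality forces any two vertices of its convex hull to be exchanged by a reflection symmetry, and we deduce that this hull is a regular polygon, a simplex, or a cross-polytope. The proof needs no induction on the rank and no other classification, and it uses only one element of the modular chain.
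\end{abstract}

\maketitle

\section{Introduction}

A real hyperplane arrangement is simplicial if all of its chambers are simplicial cones. The study of these arrangements goes back to Melchior \cite{Mel41}, and the basic examples are the arrangements of finite reflection groups. In rank three, Gr\"unbaum's catalogue \cite{Gru09} lists two infinite series $\Rc(1)$ and $\Rc(2)$ of irreducible examples, built from regular polygons, and many sporadic ones. No classification is known; Silva \cite{Sil26} recently found a sporadic arrangement of $51$ lines, well beyond the conjectured bound of $37$.

Some subclasses are understood. The crystallographic arrangements \cite{Cun11} were determined by Cuntz and Heckenberger \cite{CH15}, and Panov and Tahar \cite{PT} treated large line arrangements with few double points. For arrangements which are supersolvable in the sense of Stanley \cite{Sta72}, Cuntz and M\"ucksch obtained the following answer. The notation is explained in Section \ref{sec:prelim}.

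\begin{theor}[{\cite[Thm.~1.2]{CM19}}]\label{thm:main}
Let $\Ac$ be an irreducible supersolvable simplicial arrangement of rank $\ell\geq 3$.
\begin{enumerate}
\item If $\ell=3$, then $\Ac$ is lattice equivalent to exactly one member of $\Rc(1)\cup\Rc(2)$.
\item If $\ell\geq 4$, then $\Ac$ is linearly isomorphic to exactly one of $\Ac(A_\ell)$, $\Ac(C_\ell)$, and $\Ac_\ell^{\ell-1}=\Ac(C_\ell)\setminus\{\{x_1=0\}\}$. In particular, $\Ac$ is crystallographic.
\end{enumerate}
\end{theor}

The proof in \cite{CM19}, the only one we are aware of, attaches a Coxeter graph to each chamber and treats the ranks $3$, $4$, and $\geq5$ in turn. A case analysis of these graphs, which relies on the Hansen--Motzkin theorem, shows that $\Ac$ is crystallographic if $\ell\geq4$. The list is then extracted from the classification of finite Weyl groupoids \cite{CH15} and that of supersolvable restrictions of reflection arrangements \cite{AHR14}.

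In this article we prove Theorem \ref{thm:main} without any of these tools. We view the hyperplanes not containing a modular line $X$ as a finite set $F$ of points in an affine space of dimension $\ell-1$. Every chamber of the localization $\Ac_X$ orders $F$, and simpliciality means that consecutive points differ by a normal of a wall of this chamber. The key step, Lemma \ref{lem:reflection}, compares the orders on the two sides of a wall and produces a reflection symmetry of the convex hull of $F$. There are so many of these symmetries that the hull can be identified directly. In all ranks, $F$ is the vertex set of a regular polygon, a simplex, or a cross-polytope, with the center possibly added in the centrally symmetric cases.

Several ingredients have earlier sources. The linear order of the chambers lying over a chamber of a modular localization is used by Bj\"orner, Edelman, and Ziegler \cite{BEZ90}. Orders of a point set by linear functions are the subject of Goodman and Pollack's allowable sequences \cite{GP80}, and their relation to modular hyperplanes of oriented matroids is developed by Padrol and Philippe \cite{PP}. The linear part of our reflection is the wall-crossing map of \cite{Cun11,CM19}; what we add is that it gives a symmetry of a polytope. Finally, finite sets in which any two points are exchanged by a reflection symmetry have been studied before. The planar case is Problem~1 of the 1999 International Mathematical Olympiad, whose standard solution we repeat in Section \ref{sec:rk3}. For dimension three see Gueron and Lang \cite{GL}, and for a treatment by root systems in arbitrary dimension see Maxwell's letter \cite{Max97}. We claim no novelty for the list of these sets. In our situation the order on $F$ yields it quickly, so we do not need to quote it.

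Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:polytope} we construct the polytope and its reflections. Parts (1) and (2) of Theorem \ref{thm:main} are proved in Sections \ref{sec:rk3} and \ref{sec:rk4}, respectively.

\section{Recollection and Preliminaries}\label{sec:prelim}

Our terminology follows \cite{OT92} and \cite{CM19}.

\subsection{Arrangements of hyperplanes}

An \emph{$\ell$-arrangement} $\Ac$ is a finite set of linear hyperplanes in a real vector space $V$ of dimension $\ell$. For $0\neq\alpha\in V^*$ we put $\alpha^\perp=\ker\alpha$, and we call $\alpha$ a \emph{normal} of $\Ac$ if $\alpha^\perp\in\Ac$. The intersections of hyperplanes of $\Ac$ form the lattice $L(\Ac)$, and for $X\in L(\Ac)$ we write $\Ac_X=\{H\in\Ac\mid X\subseteq H\}$. Two arrangements are \emph{lattice equivalent} if their lattices are isomorphic, and \emph{linearly isomorphic} if a linear isomorphism carries one to the other. The second property implies the first.

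The arrangement $\Ac$ is \emph{reducible} if $V^*=U_1\oplus U_2$ for nonzero subspaces $U_1,U_2$ such that every normal lies in $U_1$ or $U_2$. Otherwise it is \emph{irreducible}.

\subsection{Simplicial arrangements}

The \emph{chambers} of $\Ac$ are the connected components of the complement of its hyperplanes. The \emph{walls} of a chamber are the hyperplanes spanned by its facets, and every $H\in\Ac$ is a wall of some chamber. If a chamber has the form
$$
\{x\in V\mid \alpha_1(x)>0,\ldots,\alpha_r(x)>0\}
$$
with linearly independent $\alpha_i\in V^*$, we call $\alpha_1,\ldots,\alpha_r$ a \emph{basis} for it. The $\alpha_i^\perp$ are then its walls, and every linear form which is positive on the chamber is a nonnegative combination of the $\alpha_i$. The arrangement is \emph{simplicial} if each chamber has a basis with $\ell$ elements. In this case the normals span $V^*$.

A simplicial arrangement is \emph{crystallographic} if one can choose a pair of normals $\pm\alpha$ for each hyperplane such that the resulting set $R$ has the following property: for every chamber, the basis for it contained in $R$ generates a lattice containing $R$.

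\begin{examp}\label{ex:list}
Let $x_1,\ldots,x_\ell$ be a basis of $V^*$. The arrangements of Theorem \ref{thm:main} have the following normals.
\begin{itemize}
\item $\Ac(A_\ell)$: all $x_i$ and all $x_i-x_j$ with $i<j$.
\item $\Ac(C_\ell)$: all $x_i$ and all $x_i\pm x_j$ with $i<j$. Omitting $x_1$ gives $\Ac_\ell^{\ell-1}$.
\item $\Ac(2n,1)$, where $\ell=3$ and $n\geq3$: for $1\leq k\leq n$ the forms
$$
-\sin\tfrac{k\pi}{n}\,x_1+\cos\tfrac{k\pi}{n}\,x_2
\quad\text{and}\quad
\cos\tfrac{(2k-1)\pi}{n}\,x_1+\sin\tfrac{(2k-1)\pi}{n}\,x_2+x_3 .
$$
If $n$ is even, adding $x_3$ gives $\Ac(2n+1,1)$.
\end{itemize}
The two series are $\Rc(1)=\{\Ac(2n,1)\mid n\geq3\}$ and $\Rc(2)=\{\Ac(2n+1,1)\mid n\geq4\text{ even}\}$.
\end{examp}

\subsection{Supersolvable arrangements}

An element $X\in L(\Ac)$ is \emph{modular} if $X+Y\in L(\Ac)$ for every $Y\in L(\Ac)$, and $\Ac$ is \emph{supersolvable} if $L(\Ac)$ has a maximal chain consisting of modular elements. For a simplicial arrangement such a chain runs from $V$ to $\{0\}$, so it contains a \emph{modular line}, that is, a modular element of dimension one. This is the only consequence of supersolvability that we use.

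\section{The polytope of a modular line}\label{sec:polytope}

For the rest of the article, $\Ac$ is an irreducible simplicial $\ell$-arrangement with $\ell\geq3$, and $X=\RR x_0$ is a modular line. Put $d=\ell-1$.

\begin{defin}
We set
$$
E=\{\alpha\in V^*\mid\alpha(x_0)=0\},\qquad
\Aff=\{p\in V^*\mid p(x_0)=1\},\qquad
F=\{p\in\Aff\mid p^\perp\in\Ac\}.
$$
\end{defin}

Thus $\Aff$ is an affine space over the $d$-dimensional vector space $E$, and $E$ contains the normals of $\Ac_X$. The map $p\mapsto p^\perp$ is a bijection from $F$ to the nonempty set $\Ac\setminus\Ac_X$. Since $X$ is modular,
\begin{equation}\label{eq:modular}
(p-q)^\perp=X+(p^\perp\cap q^\perp)\in\Ac_X\qquad\text{for all distinct }p,q\in F.
\end{equation}
Hence $p-q$ has constant sign on every chamber $C$ of $\Ac_X$. In this way $C$ defines a total order on $F$, where $p>q$ means that $p-q$ is positive on $C$.

\begin{lemma}\label{lem:steps}
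Every chamber $C$ of $\Ac_X$ has a basis $\alpha_1,\ldots,\alpha_d$. If $p>q$ are consecutive in the order defined by $C$, then $p-q$ is a positive multiple of some $\alpha_i$.
\end{lemma}

\begin{proof}
Let $p_0$ be the smallest element of $F$. Then $\{x\in C\mid p_0(x)>0\}$ is a chamber of $\Ac$, so its facet $\overline C\cap p_0^\perp$ is a simplicial cone. As $\overline C=(\overline C\cap p_0^\perp)+X$, the first claim follows.

Write $p-q=\sum_i c_i\alpha_i$ with $c_i\geq0$, not all zero. Since $p$ and $q$ are consecutive, $K=\{x\in C\mid p(x)>0>q(x)\}$ is a chamber of $\Ac$. In the coordinates $a_i=\alpha_i(x)$ and $t=p(x)$ on $V$ we have
$$
\overline K=\Big\{(a,t)\in\RR^d\times\RR \;\Big|\; a_1,\ldots,a_d\geq0,\ \ 0\leq t\leq\sum_i c_ia_i\Big\}.
$$
With $e_i$ the standard basis of $\RR^d$, the face of $\overline K$ on which all $a_j$ with $j\neq i$ vanish is spanned by $(e_i,0)$ and $(e_i,c_i)$. So $\overline K$ has at least $d+|\{i\mid c_i>0\}|$ extreme rays. Being simplicial it has $d+1$, and therefore only one $c_i$ is positive.
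\end{proof}

\begin{lemma}\label{lem:span}
The set $F$ affinely spans $\Aff$, and $\Ac_X=\{(p-q)^\perp\mid p,q\in F,\ p\neq q\}$.
\end{lemma}

\begin{proof}
Let $U\subseteq E$ be spanned by the differences of points of $F$, and let $U'\subseteq E$ be spanned by the normals of $\Ac_X$ which are not in $U$. Suppose that $0\neq u\in U\cap U'$. Write $u=\beta_1+\cdots+\beta_r$ with linearly independent normals $\beta_j\notin U$ of $\Ac_X$, and choose a chamber $C$ of $\Ac_X$ on which all $\beta_j$ are positive. By Lemma \ref{lem:steps}, $U$ is spanned by a subset of a basis for $C$. In this basis all $\beta_j$ have nonnegative coefficients, and $\beta_1$ has a positive coefficient outside that subset. Hence $u\notin U$, a contradiction.

So $U\cap U'=0$. The linear span $W$ of $F$ satisfies $W\cap E=U$, and every normal of $\Ac$ lies in $W$ or in $U'$. Thus $V^*=W\oplus U'$, and irreducibility gives $U'=0$ and $U=E$. This is the first claim. It follows that, up to scalars, every element of a basis for a chamber of $\Ac_X$ occurs as a difference in Lemma \ref{lem:steps}. Since every hyperplane of $\Ac_X$ is a wall, this and \eqref{eq:modular} give the second claim.
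\end{proof}

If a line in $\Aff$ meets $F$, we call the two outermost points of $F$ on it its \emph{ends}. They coincide if the line contains only one point of $F$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:reflection}
Let $\alpha$ be a normal of $\Ac_X$. There is an affine map $s_\alpha\colon\Aff\to\Aff$ which exchanges the ends of every line of direction $\alpha$ that meets $F$. Its linear part $\sigma_\alpha$ sends $\alpha$ to $-\alpha$ and induces the identity on $E/\RR\alpha$.
\end{lemma}

\begin{proof}
Choose $x\in\alpha^\perp$ on no other hyperplane of $\Ac_X$, and let $C$ and $C'$ be the two chambers of $\Ac_X$ whose closures contain $x$. We may take bases $\alpha,\alpha_2,\ldots,\alpha_d$ for $C$ and $-\alpha,\alpha_2',\ldots,\alpha_d'$ for $C'$. The two chambers have the same facet in $\alpha^\perp$, so after renumbering and rescaling we have $\alpha_i'\equiv\alpha_i$ modulo $\RR\alpha$. Define $\sigma_\alpha$ by $\alpha\mapsto-\alpha$ and $\alpha_i\mapsto\alpha_i'$.

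By \eqref{eq:modular}, two points of $F$ take the same value at $x$ if and only if their difference lies in $\RR\alpha$. Hence the level sets $F_1,\ldots,F_r$ of $p\mapsto p(x)$, numbered by decreasing value, are the nonempty intersections of $F$ with the lines of direction $\alpha$. Both $C$ and $C'$ list first $F_1$, then $F_2$, and so on, but they run through each $F_k$ in opposite directions. So we can name the ends $a_k,b_k$ of $F_k$ in such a way that the two decreasing orders read
\begin{align*}
C:&\qquad a_1\cdots b_1,\quad a_2\cdots b_2,\quad\ldots,\quad a_r\cdots b_r,\\
C':&\qquad b_1\cdots a_1,\quad b_2\cdots a_2,\quad\ldots,\quad b_r\cdots a_r.
\end{align*}
Lemma \ref{lem:steps} gives $b_k-a_{k+1}=\lambda\alpha_i$ and $a_k-b_{k+1}=\mu\alpha_j'$ for some $i,j\geq2$ and $\lambda,\mu>0$. These two vectors are congruent modulo $\RR\alpha$, so $i=j$ and $\lambda=\mu$. Together with $a_k-b_k\in\RR\alpha$ this shows
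$$
\sigma_\alpha(a_k-b_k)=b_k-a_k,\qquad \sigma_\alpha(b_k-a_{k+1})=a_k-b_{k+1}.
$$
Let $s_\alpha$ be the affine map with linear part $\sigma_\alpha$ and $s_\alpha(a_1)=b_1$. Applying the two identities alternately, we get $s_\alpha(b_1)=a_1$, $s_\alpha(a_2)=b_2$, $s_\alpha(b_2)=a_2$, and so on.
\end{proof}

\begin{propo}\label{prop:sphere}
There are a point $o\in\Aff$, an inner product $\langle\cdot,\cdot\rangle$ on $E$, and a finite set $\Omega$ of unit vectors affinely spanning $E$ with the following properties.
\begin{enumerate}
\item For every normal $\alpha$ of $\Ac_X$, the map $\sigma_\alpha$ is the orthogonal reflection along $\alpha$, and $\sigma_\alpha(\Omega)=\Omega$. For distinct $u,v\in\Omega$, the reflection $\sigma_{u-v}$ exchanges $u$ and $v$.
\item Either $F=o+\Omega$, or else $\Omega=-\Omega$ and $F=(o+\Omega)\cup\{o\}$.
\item $\Ac=\{p^\perp\mid p\in F\}\cup\{(u-v)^\perp\mid u,v\in\Omega,\ u\neq v\}$.
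\end{enumerate}
\end{propo}

\begin{proof}
Let $P$ be the convex hull of $F$, let $o$ be the centroid of its vertices, and let $o+\Omega$ be its vertex set. By Lemma \ref{lem:span} the polytope $P$ has dimension $d$, so its group of affine symmetries is finite. This group fixes $o$. We identify $\Aff$ with $E$ by taking $o$ as the origin, and we choose an invariant inner product by averaging.

(1) The polytope $P$ is the convex hull of the ends of the lines of direction $\alpha$. By Lemma \ref{lem:reflection}, $s_\alpha$ is therefore a symmetry of $P$. It is thus identified with $\sigma_\alpha$, which is orthogonal and permutes $\Omega$. An orthogonal map which negates $\alpha$ and is trivial on $E/\RR\alpha$ is the reflection along $\alpha$. A vertex of $P$ is an end of every line through it, so $\sigma_{u-v}$ exchanges the vertices $u$ and $v$. In particular all vertices have the same length, which we scale to $1$.

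(2) Suppose that a point $z$ of $F$ is not a vertex. For $v\in\Omega$, the line through $v$ and $z$ has the ends $v$ and $v'=\sigma_{v-z}(v)\in\Omega$, and $z$ lies between them. The map $v\mapsto v'$ is an involution of $\Omega$. Since $\sum_{v\in\Omega}v=0$, we obtain
$$
|\Omega|=\sum_{v\in\Omega}\langle v-z,v\rangle\leq\sum_{v\in\Omega}\|v-z\|=\frac12\sum_{v\in\Omega}\|v-v'\|\leq|\Omega|.
$$
Equality forces $v'=-v$ for every $v$. Hence $\Omega=-\Omega$, and $z$ lies on all the lines $\RR v$. As $d\geq2$, this means $z=0$.

(3) This follows from Lemma \ref{lem:span} and (2). If $o\in F$, it contributes no further direction, because $v-0$ is a multiple of $v-(-v)$.
\end{proof}

\section{The rank $3$ case}\label{sec:rk3}

\begin{theor}\label{thm:rk3}
An irreducible simplicial $3$-arrangement $\Ac$ with a modular line is linearly isomorphic to a member of $\Rc(1)\cup\Rc(2)$, and it is lattice equivalent to no other member.
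\end{theor}

\begin{proof}
Here $\Omega$ consists of $n\geq3$ points on the unit circle. Let $u,v,w$ be three consecutive ones. The reflection $\sigma_{u-w}$ preserves $\Omega$ and the arc from $u$ to $w$ through $v$, so it fixes $v$. Thus consecutive arcs have equal length, and $\Omega$ is a regular $n$-gon. Choose an orthonormal basis $x_1,x_2$ of $E$ such that $\Omega$ consists of the vectors
$$
v_j=\cos\tfrac{(2j-1)\pi}{n}\,x_1+\sin\tfrac{(2j-1)\pi}{n}\,x_2,\qquad 1\leq j\leq n,
$$
and put $x_3=o$. For $i\neq j$, the difference $v_i-v_j$ is a nonzero multiple of $-\sin\frac{k\pi}{n}\,x_1+\cos\frac{k\pi}{n}\,x_2$ with $k=i+j-1$, and every residue of $k$ modulo $n$ occurs. By Proposition \ref{prop:sphere} and Example \ref{ex:list}, either $\Ac=\Ac(2n,1)$, or $n$ is even and $\Ac=\Ac(2n+1,1)$. Distinct members of $\Rc(1)\cup\Rc(2)$ have different numbers of hyperplanes, so they are not lattice equivalent.
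\end{proof}

\section{The rank $\geq4$ case}\label{sec:rk4}

Now let $d\geq3$. Fix a chamber $C$ of $\Ac_X$ with basis $\alpha_1,\ldots,\alpha_d$, and write $\sigma_i=\sigma_{\alpha_i}$. List $\Omega$ as $v_1,\ldots,v_m$ in decreasing order of the values on $C$. Then
$$
v_k-v_{k+1}\in\RR_{>0}\,\alpha_{i_k}\qquad(1\leq k<m)
$$
for certain indices $i_k$. Indeed, this is Lemma \ref{lem:steps} if $o\notin F$. If $o\in F$, then $o$ is the middle element of $F$, with neighbors $o\pm v$ for some $v\in\Omega$, so omitting it merges two equal steps.

Consider the word $w=i_1i_2\cdots i_{m-1}$. It contains each of the letters $1,\ldots,d$, because $\Omega$ affinely spans $E$. Adjacent letters are different, because no three points of a sphere are collinear.

\begin{lemma}\label{lem:word}
\begin{enumerate}
\item The reflection $\sigma_i$ exchanges $v_k$ and $v_{k+1}$ whenever $i_k=i$, and it fixes all other elements of $\Omega$.
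\item The letters adjacent to any occurrence of $i$ in $w$ are exactly the elements of $N(i)=\{j\mid\langle\alpha_i,\alpha_j\rangle<0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $i_k=i$, then $\sigma_i=\sigma_{v_k-v_{k+1}}$ exchanges $v_k$ and $v_{k+1}$. Conversely, let $\sigma_i$ exchange $v_k$ and $v_{k'}$ with $k<k'$. Then $v_k-v_{k'}$ is a multiple of $\alpha_i$, and it is a positive combination of $\alpha_{i_k},\ldots,\alpha_{i_{k'-1}}$. Hence $i_k=\cdots=i_{k'-1}=i$, and so $k'=k+1$.

(2) Put $i_0=i_m=0$. By (1), the number $\langle v_k,\alpha_j\rangle$ is positive if $j=i_k$, negative if $j=i_{k-1}$, and zero otherwise. Now let $i_k=i$ and $j\neq i$. Then $\langle\alpha_i,\alpha_j\rangle$ has the same sign as
$$
\langle v_k,\alpha_j\rangle-\langle v_{k+1},\alpha_j\rangle .
$$
This is negative if $j\in\{i_{k-1},i_{k+1}\}$ and zero otherwise.
\end{proof}

\begin{propo}\label{prop:shape}
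Either $\Omega$ is the vertex set of a simplex, or $\Omega=\{\pm y_1,\ldots,\pm y_d\}$ for a basis $y_1,\ldots,y_d$ of $E$.
\end{propo}

\begin{proof}
Renumber the $\alpha_i$ such that the longest initial segment of $w$ without a repeated letter is $12\cdots e$. Clearly $e\geq2$. By Lemma \ref{lem:word}(2) we have $N(1)=\{2\}$, and $N(i)=\{i-1,i+1\}$ for $1<i<e$. If the segment is followed by a letter $j$, then $j<e$ and $e\in N(j)$, so $j=e-1$. In either case $N(e)=\{e-1\}$. Hence no letter larger than $e$ occurs, and $e=d$. Each occurrence of a letter $i$ with $1<i<d$ has $i-1$ on one side and $i+1$ on the other. So $w$ is an initial segment of the periodic word
$$
1\,2\cdots(d-1)\,d\,(d-1)\cdots2\,1\,2\cdots,
$$
and its last letter is $1$ or $d$.

Suppose that $w$ continues after its first return to $1$. Since $d\geq3$, it then begins with $123$ and contains the segment $32123$. By Lemma \ref{lem:word}(1), the product $\sigma_1\sigma_2$ acts as a $3$-cycle on $v_1,v_2,v_3$, and as a $4$-cycle on the four points joined by the steps $212$. But $\sigma_1\sigma_2$ is a rotation about a subspace of codimension two, so all of its orbits with more than one element have the same size. This is a contradiction, and only two words remain.

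If $w=12\cdots d$, then $m=d+1$ and $\Omega$ is the vertex set of a simplex.

If $w=12\cdots d\cdots21$, then $m=2d$. The distinct unit vectors $v_1$ and $v_m$ are both fixed by $\sigma_2,\ldots,\sigma_d$, so they lie on the line orthogonal to $\alpha_2,\ldots,\alpha_d$, and $v_m=-v_1$. For any other $v\in\Omega$, the reflection $\sigma_{v_1-v}$ maps $-v_1$ to $-v$. Thus $\Omega$ consists of $d$ pairs of opposite vectors, and these span $E$.
\end{proof}

\begin{theor}\label{thm:rk4}
An irreducible simplicial $\ell$-arrangement $\Ac$ with $\ell\geq4$ and a modular line is linearly isomorphic to exactly one of $\Ac(A_\ell)$, $\Ac_\ell^{\ell-1}$, and $\Ac(C_\ell)$. It is crystallographic.
\end{theor}

\begin{proof}
We combine Propositions \ref{prop:sphere} and \ref{prop:shape}. If $\Omega$ is the vertex set of a simplex, then $\Omega\neq-\Omega$. So $F=o+\Omega$ is a basis $x_1,\ldots,x_\ell$ of $V^*$. The normals of $\Ac$ are the $x_i$ and their differences, and $\Ac=\Ac(A_\ell)$.

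Otherwise put $x_1=o$ and $x_{i+1}=y_i$. Then $F$ consists of the forms $x_1\pm x_i$ with $i\geq2$, and possibly $x_1$. Up to scalars, the differences of elements of $\Omega$ are the $x_i$ and the $x_i\pm x_j$ with distinct $i,j\geq2$. Hence $\Ac=\Ac(C_\ell)$ if $x_1\in F$, and $\Ac=\Ac_\ell^{\ell-1}$ if $x_1\notin F$. The three arrangements are distinguished by their cardinalities $\ell(\ell+1)/2<\ell^2-1<\ell^2$.

The arrangements $\Ac(A_\ell)$ and $\Ac(C_\ell)$ are crystallographic, since every simple system of a crystallographic root system is a basis of the root lattice \cite[Ch.~2]{Hum90}. For $\Ac_\ell^{\ell-1}$ take $R=\{\pm x_i\pm x_j\mid i<j\}\cup\{\pm2x_i\mid i\geq2\}$. A chamber which does not meet $x_1^\perp$ is a chamber of $\Ac(C_\ell)$, and its basis in $R$ is a simple system of type $C_\ell$. A chamber which meets $x_1^\perp$ is, up to a signed permutation of $x_2,\ldots,x_\ell$, given by $x_\ell>\cdots>x_2>|x_1|$, and its basis in $R$ is a simple system of type $D_\ell$. In both cases the basis generates the lattice of integer vectors with even coordinate sum, which contains $R$.
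\end{proof}

Every supersolvable simplicial arrangement has a modular line, so Theorems \ref{thm:rk3} and \ref{thm:rk4} prove Theorem \ref{thm:main}.

\begin{remar}
The argument gives slightly more than Theorem \ref{thm:main}. First, the arrangements of Example \ref{ex:list} are known to be supersolvable, see \cite{AHR14,CM19}. Hence an irreducible simplicial arrangement is supersolvable as soon as it has a modular line; for irreducible restrictions of reflection arrangements this criterion appears in \cite{AHR14}. Second, Theorem \ref{thm:rk3} yields a linear isomorphism directly, without appeal to the known projective rigidity of $\Rc(1)$ and $\Rc(2)$, for which see \cite{PT}.
\end{remar}

\end{document}
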